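# Effective rigidity of Lyapunov exponents of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Xie and Zhang proved that two polynomials over $\overline{\mathbb Q}$ of the same degree, with disconnected Julia sets and equal Lyapunov exponents, are intertwined up to complex conjugation. We show that it suffices for the exponents to agree to within $\exp(-A^\kappa)$, where $A$ measures the complexity of the polynomials and $\kappa$ depends only on the number of escaping critical points. We also replace equality of degrees by a condition that allows multiplicatively independent degrees. The same lower bound holds for linear forms in several Lyapunov exponents.

## 1. Introduction

Let $f\in\mathbb C[z]$ have degree $d\ge2$, let $f^n$ be its $n$-th iterate, and let $G_f=\lim d^{-n}\log^+|f^n|$. A point *escapes* if $G_f$ is positive there. By Przytycki's formula [Pr], the Lyapunov exponent of the measure of maximal entropy is
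$$\mathcal L_f=\log d+\sum_{f'(c)=0}G_f(c),\tag{1}$$
with critical points counted with multiplicity. Let $s(f)$ be the number of *distinct* escaping critical points. The Julia set is disconnected if and only if $s(f)\ge1$.

Polynomials $f,g$ are *intertwined* if $f^n\circ h_1=h_1\circ R$ and $g^n\circ h_2=h_2\circ R$ for some $n\ge1$ and non-constant polynomials $R,h_1,h_2$. This is an equivalence relation [FG, Theorem 3.39]. We call $f,g$ *commensurable* if an iterate of $f$ is intertwined with an iterate of $g$.

### Known results

The best known rigidity result is the following.

> **Theorem** (Ji–Xie–Zhang [JXZ, Theorem 1.2]). Let $f,g\in\overline{\mathbb Q}[z]$ have the same degree $d\ge 2$, with $s(f)\ge1$. Then $\mathcal L_f=\mathcal L_g$ if and only if $f$ is intertwined with $g$ or $\bar g$.

It rests on Xie's description [X, Theorem 1.13] of the multiplicative relations among values of Böttcher coordinates of polynomials of one degree. That description was also found by Bell and Nguyen, and it extends work of Becker–Bergweiler [BB1] and Nguyen [Ng].

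These results are qualitative. Passing to iterates extends them to multiplicatively dependent degrees, but no further. The recent papers [Sa, SY] concern Böttcher coordinates as functions, not their values. The quantitative results in Mahler's method known to me, such as [NT, AF], concern functions of one variable or linear systems, and do not bound $\mathcal L_f-\mathcal L_g$.

### New results

Let $h$ be the absolute logarithmic height, and let $h(f)$ be the largest height of a coefficient of $f$. We say that $f\in\overline{\mathbb Q}[z]$, of degree at least $2$, has **complexity at most $A$** if

- $\deg f$, $h(f)$ and the degree of the field generated by the coefficients are at most $A$, and
- $G_f(c)\ge1/A$ for every escaping critical point $c$.

Every such $f$ has finite complexity. Integers $d_1,\dots,d_n\ge2$ are **$(\eta,A)$-compatible** if they have powers $q_i=d_i^{m_i}\le A$, with $m_i\ge1$, such that
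$$\max_i q_i\le\gcd(q_1,\dots,q_n)^{1+\eta}.$$
Equal degrees $d\le A$ are $(\eta,A)$-compatible for every $\eta>0$.

**Theorem A.** For every $s\ge1$ there are effectively computable $\kappa,\eta>0$ with the following property. Let $f,g\in\overline{\mathbb Q}[z]$ have complexity at most $A$ and $(\eta,A)$-compatible degrees, with $1\le s(f)\le s$ and $s(g)\le s$. If $f$ is intertwined with $g$ or $\bar g$, then $\mathcal L_f=\mathcal L_g$. Otherwise
$$|\mathcal L_f-\mathcal L_g|\ge\exp(-A^\kappa).$$

**Theorem B.** For every $s\ge1$ there are effectively computable $\kappa,\eta>0$ with the following property. Let $f_1,\dots,f_n\in\overline{\mathbb Q}[z]$ have disconnected Julia sets, complexity at most $A$ and $(\eta,A)$-compatible degrees, with $\sum s(f_j)\le s$. Assume that $f_i$ is commensurable with neither $f_j$ nor $\bar f_j$ for $i\ne j$. Then
$$|b_1\mathcal L_{f_1}+\dots+b_n\mathcal L_{f_n}-\log\gamma|\ge\exp(-A^\kappa)$$
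for all integers $|b_j|\le A$, not all zero, and all algebraic $\gamma>0$ of degree and height at most $A$.

For $f,g$ of the same degree $d$, take $s=d-1$. Theorem A then contains the theorem of Ji–Xie–Zhang, with no extra hypothesis. There are two improvements.

1. **The lower bounds** are new in every case, including that of two quadratic polynomials.
2. **Multiplicatively independent degrees** are allowed, and there even the statement $\mathcal L_f\ne\mathcal L_g$ is new. For example, if $m\ge3^{1/\eta}$, then polynomials over $\overline{\mathbb Q}$ of degrees $2m$ and $3m$, each with at most $s$ escaping critical points, never have the same exponent. The case $s=1$ covers all unicritical polynomials and a non-empty open subset of moduli space in every degree.

I do not settle arbitrary pairs of degrees. Coprime degrees are not covered, and $\eta$ depends on $s$.

The bound has the right shape, apart from the value of $\kappa$. For a large integer $H$, the polynomials $z^2+3$ and $z^2+3+1/H$ have complexity $O(\log H)$, and their exponents differ by a quantity of order $1/H$.

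The escape rates cannot be dropped from the definition of complexity. For $z^2+\frac14+\frac1H$ the critical orbit stays in $[0,\frac32]$ for $\lfloor\sqrt H/2\rfloor$ steps. So its exponent differs from that of $z^2$ by only $O(2^{-\sqrt H/2})$.

One application is that a single real number attached to a single period determines the intertwining class. Put $M_n(f)=\prod|(f^n)'(z)|$, the product being over the fixed points $z\in\mathbb C$ of $f^n$.

**Corollary C.** Let $f,g\in\overline{\mathbb Q}[z]$ have degree $d$ and complexity at most $A$, and suppose that all their critical points escape. If $M_n(f)=M_n(g)$ for one $n\ge C(d)\log A$, then $f$ is intertwined with $g$ or $\bar g$. The constant $C(d)$ is effectively computable.

All three results follow from Theorem D in §2, an effective form of the theorems of Nguyen and Xie. Like those authors we use an auxiliary polynomial in the style of Mahler. They conclude by taking the Zariski closure of an infinite orbit. We replace that step by zero estimates (§3) and a vanishing theorem (§4), both with polynomial bounds. Because the bounds are polynomial, they can also absorb a small discrepancy between the degrees.

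## 2. Preliminaries

### Conventions

For $t=(t_1,\dots,t_\rho)$, $k\in\mathbb Z^\rho$ and $M\in\mathbb N$, write $t^k=\prod t_i^{k_i}$, $t^M=(t_i^M)_i$ and $|k|=\max|k_i|$.

The symbol $O(1)$ denotes an effectively computable constant depending only on the number of variables ($r$, $\rho$ or $s$). The parameters $A,S,L,E$ are always at least $2$, so a bound $S^{O(1)}$ absorbs multiplicative constants.

A polynomial with algebraic integer coefficients has *size at most $S$* if its total degree is at most $S$ and all conjugates of its coefficients have modulus at most $e^S$. We use the following standard facts.

**(F1)** Derivatives of polynomials of size at most $S$, and products of at most $S$ such polynomials, have size $S^{O(1)}$. So do the divisors in $\mathbb Z[t]$ of a non-zero integer polynomial of size at most $S$ (Gelfond's inequality).

**(F2)** If $P,Q$ are non-zero, coprime and of degree at most $S$, there is a non-zero $R=UP+U'Q$ not involving a prescribed variable, with $R,U,U'$ of degree $S^{O(1)}$. Take the resultant, or one of $P,Q$ if it does not involve that variable. Over $\mathbb Z$ the same holds with "size" in place of "degree".

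**(F3)** A non-zero Puiseux series in $x$ which is a root of a non-zero $Q(x,Y)$ of degree at most $S$ has order at most $S$ (Newton polygon).

**(F4)** Let $\alpha\neq0$ be algebraic of degree at most $S$. Then $|\alpha|\ge e^{-Sh(\alpha)}$ (Liouville). If $\alpha$ is not a root of unity, then $h(\alpha)\ge S^{-O(1)}$ (Dobrowolski [Do]).

### Böttcher values

Let $f$ be monic of degree $d\ge2$, and let $\|f\|$ be the sum of the moduli of its coefficients. Put $u(x)=x^df(1/x)$ and $\tilde f(x)=1/f(1/x)=x^d/u(x)$. The disc $|x|\le1/(100\|f\|)$ is $\tilde f$-invariant, and on it the product
$$\varphi_f(x)=x\prod_{n\ge0}u(\tilde f^n(x))^{-1/d^{n+1}}\tag2$$
converges. There it satisfies
$$|\varphi_f(x)/x-1|\le\tfrac1{50},\qquad\varphi_f\circ\tilde f=(\varphi_f)^d,\qquad G_f(1/x)=-\log|\varphi_f(x)|.$$
Let $\psi_f(w)=w+O(w^2)$ be the inverse series, so that $\tilde f(\psi_f(w))=\psi_f(w^d)$.

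Let $a$ be an escaping point. A **Böttcher value** of $(f,a)$ is a number $\omega$ such that $\omega^{d^n}=\varphi_f(1/f^n(a))$ whenever $|f^n(a)|\ge100\|f\|$. It exists, is unique up to a root of unity, and has modulus $e^{-G_f(a)}$.

**Lemma 2.1.** Let $f\in\mathbb K[z]$ be monic, with $d$, $h(f)$ and $[\mathbb K:\mathbb Q]$ at most $A$. There is an integer $R\geq 2$ with $\log R\le A^{O(1)}$ such that the following hold.

(a) The coefficient $c_j$ of $w^j$ in $\psi_f$ lies in $R^{-j}\mathcal O_{\mathbb K}$, and its conjugates have modulus at most $R^j$.

(b) On $|w|\le1/R$ the series $\psi_f$ converges and $|\psi_f'-1|\le\frac12$. In particular it is injective there.

(c) Let $a\in\mathbb K$ with $h(a)\le A$ and $G_f(a)\ge1/A$, and let $\omega$ be a Böttcher value. Then $G_f(a)\le A^{O(1)}$. Once $d^n\ge A^{O(1)}$, the number $\psi_f(\omega^{d^n})$ equals $1/f^n(a)$ and has height at most $A^{O(1)}d^n$.

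*Proof.* Let $q$ be a common denominator of the coefficients of $f$, with $\log q\le A^{O(1)}$. Then $u(\tilde f^n(x))\in1+(x/q)^{d^n}\mathcal O_{\mathbb K}[[x/q]]$. We have $(1+m^2Y)^{-1/m}\in\mathbb Z[[Y]]$ and $d^n\ge n+1$. So (2) gives
$$\varphi_f(qd^2x)/(qd^2)\in x+x^2\mathcal O_{\mathbb K}[[x]],$$
and the same then holds for $\psi_f$. The archimedean bounds in (a) and (b) follow from $|\varphi_f(x)/x-1|\le\frac1{50}$, applied to all conjugates of $f$, by Rouché's theorem and Cauchy's estimates.

Part (c) follows from $G_f(z)\le\log^+|z|+\log\|f\|$, applied to $a$ and $f^n(a)$, and from $h(f(z))\le d\,h(z)+A^{O(1)}$. ∎

The function $\partial G_f/\partial z$ is holomorphic on the connected open set $\Omega_f=\{G_f>0\}$ and does not vanish for large $|z|$. Differentiating $G_f\circ f^n=d^nG_f$ gives one more fact.

**(F5)** The critical points of $G_f$ in $\Omega_f$ are the escaping critical points $c$ of $f$ and their iterated preimages. The critical values are the numbers $G_f(c)/d^n$, $n\ge0$.

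Here is the main technical result.

**Theorem D.** For every $r$ there are effectively computable $\kappa,\eta>0$ with the following property. Let $\mathbb K\subset\mathbb C$ be a number field of degree at most $A$. Let $f_1,\dots,f_r\in\mathbb K[z]$ be monic, with disconnected Julia sets and $(\eta,A)$-compatible degrees. Let $a_i\in\mathbb K$, $\gamma\in\mathbb K^*$ and $b\in\mathbb Z^r$ satisfy
$$h(f_i),\ h(a_i),\ h(\gamma),\ |b|\le A,\qquad G_{f_i}(a_i)\ge1/A,$$
and let $\omega_i$ be a Böttcher value of $(f_i,a_i)$. Suppose that
$$|\gamma^{-1}\omega^b-1|\le\exp(-A^\kappa).$$
Then $\omega^b=\gamma$. Moreover, $\prod_{i\in I}\omega_i^{b_i}$ is a root of unity for each class $I$ of the partition of $\{1,\dots,r\}$ by commensurability of the $f_i$.

## 3. Zero estimates

In this section the polynomials $f,g,f_i$ are monic with complex coefficients. Put $\theta_f=x\varphi_f'/\varphi_f\in1+x\mathbb C[[x]]$. The first lemma is of a type familiar in Mahler's method (see [Ni]), but we need it uniformly in $f$.

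**Lemma 3.1.** Let $f$ have disconnected Julia set and degree $d\le L$. Every non-zero $Q\in\mathbb C[x,Y]$ of degree at most $L$ satisfies $\operatorname{ord}Q(x,\theta_f)\le L^{O(1)}$.

*Proof.* Write $\theta=\theta_f$. For large $|z|$ we have $\theta(1/z)/z=2\,\partial G_f/\partial z$. By (F5) the right side has infinitely many zeros in $\Omega_f$, so $\theta$ is not algebraic.

Factor $Q$ over the field of Puiseux series. It suffices to bound $X=\operatorname{ord}(\alpha-\theta)$ for each root $\alpha$. We know that $X<\infty$, and we may assume $X>0$.

The functional equation of $\varphi_f$ gives $\theta=p\cdot(\theta\circ\tilde f)$, where $p=x\tilde f'/(d\tilde f)$ is rational of degree at most $d$ and $p(0)=1$. Hence
$$\alpha-p\cdot(\alpha\circ\tilde f)=(\alpha-\theta)-p\cdot\big((\alpha-\theta)\circ\tilde f\big).$$
The two terms on the right have orders $X$ and $dX$, so the left side has order exactly $X$. By taking resultants, the left side is a root of a non-zero polynomial of degree $L^{O(1)}$. Now apply (F3). ∎

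### Contact with algebraic curves

Let $\mathcal G$ be the group, under composition, of germs on half-planes $\operatorname{Re}u\gg0$ of the form
$$\chi(u)=\sigma u+b+H(e^{-u/m}).$$
Here $\sigma\in\mathbb Q_{>0}$, $b\in\mathbb C$, $m\in\mathbb N$, and $H$ is a convergent power series with $H(0)=0$. Taking the affine part $\sigma u+b$ is a homomorphism.

Write $\sigma(\chi)=\sigma$ and $o(\chi)=\operatorname{ord}(H)/m\in(0,\infty]$. Then
$$o(\chi^{-1})=o(\chi)/\sigma(\chi),\qquad o(\chi_2\chi_1)\ge\min\{o(\chi_1),\ \sigma(\chi_1)\,o(\chi_2)\},\tag3$$
with equality when the two numbers in the minimum differ.

Put $\pi_f(u)=\psi_f(e^{-u})$. Call $\chi$ *$(f,g)$-algebraic of degree at most $L$* if $Q(\pi_f,\pi_g\circ\chi)=0$ for some non-zero $Q$ of degree at most $L$.

In that case $\chi^{-1}$ is $(g,f)$-algebraic of degree at most $L$. If $\chi_1$ is $(f_1,f_2)$-algebraic and $\chi_2$ is $(f_2,f_3)$-algebraic, both of degree at most $L$, then $\chi_2\chi_1$ is $(f_1,f_3)$-algebraic of degree $L^{O(1)}$. To see this, choose irreducible equations and eliminate the middle variable. Finally, $[d]:u\mapsto du$ is $(f,f)$-algebraic of degree at most $d+1$ when $d=\deg f$.

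**Lemma 3.2.** Let $f,g$ have degrees $d,d'\le L$. If $\chi\in\mathcal G$ is $(f,g)$-algebraic of degree at most $L$ and is not affine, then $o(\chi)\le L^{O(1)}$.

*Proof.* Let $X=o(\chi)$, and define
$$\chi_1=\chi^{-1}[d']\chi,\qquad\mu=(\chi_1[d])^{-1}([d]\chi_1),\qquad\tilde\mu=[d]^{-1}\mu[d].$$
(A similar elimination, for exact relations, appears in [SY, §3].) These germs are $(f,f)$-algebraic of degree $L^{O(1)}$. By (3), $o(\chi_1)=\min(X,d'X)=X$ and $o(\mu)=\min(X,dX)=X$. So for some $b$ and some $a\ne0$,
$$\mu=u+b+ae^{-Xu}+\cdots,\qquad\tilde\mu=u+\tfrac bd+\tfrac ade^{-dXu}+\cdots.$$

We claim that $\mu$ and $\tilde\mu$ do not commute. Suppose they do. Comparing coefficients of $e^{-Xu}$ gives $e^{-Xb/d}=1$. Hence $b\in2\pi i\mathbb Q$ and $e^{-Xb}=1$.

Choose $m$ that serves for both germs, and $k\ge1$ with $kb/d\in2\pi im\mathbb Z$. Translations by $2\pi im\mathbb Z$ commute with both germs. So the germs
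$$\mu^k-kb=u+a_1e^{-Xu}+\cdots,\qquad\tilde\mu^k-kb/d=u+a_2e^{-dXu}+\cdots$$
commute, where $a_1=ka$ and $a_2=ka/d$. But their two compositions differ by $(d-1)Xa_1a_2e^{-(d+1)Xu}+\cdots\ne0$. This proves the claim.

Let $\nu$ be the commutator of $\mu$ and $\tilde\mu$. It is not the identity, but its affine part is. Together with (3), this gives $X\le o(\nu)<\infty$. Thus $\pi_f\circ\nu-\pi_f$ is a Puiseux series in $x=\pi_f(u)$ of order $1+o(\nu)$. Since $\nu$ is $(f,f)$-algebraic of degree $L^{O(1)}$, (F3) gives $o(\nu)\le L^{O(1)}$. ∎

### Several variables

Given $y\in\mathbb R^\rho$, the *weight* of $t^k$ is $k\cdot y$. Consider the series $F=\sum_{k\in\mathbb Z^\rho}c_kt^k$ having finitely many terms below any given weight. They form a domain, on which the least weight $v(F)$ of a term is a valuation.

Let $\rho\ge1$ and $y\in\mathbb R_{>0}^\rho$. Let $f_1,\dots,f_\rho$ have disconnected Julia sets. Let $m_i\ge1$ be integers, let $\zeta\in\mathbb C^*$, and let $\beta\in\mathbb Z^\rho$ have no zero entry. Put
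$$\xi_0=\psi_0(\zeta t^\beta),\qquad\xi_i=\psi_{f_i}(t_i^{m_i})\quad(1\le i\le\rho),\tag4$$
in one of two situations:

- **Type I:** $\psi_0(w)=w$.
- **Type II:** $\psi_0=\psi_{f_0}$ for a monic polynomial $f_0$, and $\beta\cdot y>0$.

**Proposition 3.3.** Let $P\in\mathbb C[X_0,\dots,X_\rho]$ be non-zero. Suppose that $\deg P$, $|\beta|$ and all $\deg f_i$, $m_i$, $y_i$ are at most $L$. Then $v(P(\xi))\le L^{O(1)}$ or $P(\xi)=0$. The second alternative can occur only in Type II with $\rho=1$.

*Proof.* **Type II with $\rho=1$.** Put $t=e^{-u/m_1}$ and measure orders in $e^{-u}$, so that $v=m_1y_1\operatorname{ord}$. Then $\xi_1=\pi_{f_1}(u)$, and $\xi_0$ has order $\sigma=\beta/m_1$.

Assume $P(\xi)\ne0$, and factor $P(X_0,\xi_1)$ over the convergent Puiseux series. It suffices to bound the finite number $\operatorname{ord}(\xi_0-\alpha)$ for each root $\alpha$. If it equals $\sigma+X$ with $X>0$, then $\alpha=\pi_{f_0}\circ\chi$ for some $\chi\in\mathcal G$ with $o(\chi)=X$. This $\chi$ is $(f_1,f_0)$-algebraic of degree at most $L$, so Lemma 3.2 applies.

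**The other cases.** Write $\vartheta_i=\theta_{f_i}(\xi_i)$ for $i\ge1$. We first show that every non-zero polynomial $R$ of degree $L^{O(1)}$ satisfies
$$v\big(R(\xi_1,\dots,\xi_\rho,\vartheta_1,\dots,\vartheta_\rho)\big)\le L^{O(1)}.\tag5$$
By Lemma 3.1, the polynomials in $(X_i,Y_i)$ of degree at most $\deg R$ have a basis whose values at $(\xi_i,\vartheta_i)$ have pairwise distinct orders in $t_i$, all at most $L^{O(1)}$. Expand $R$ in products of these basis elements. The initial terms of the products are distinct monomials and cannot cancel. This proves (5).

Since $v$ is a valuation, we may assume that $P$ is irreducible. By (5) we may assume that it involves $X_0$. Put
$$F=P(\xi),\qquad P_0=\partial P/\partial X_0,\qquad P_i=X_i\,\partial P/\partial X_i\quad(i\ge1).$$
The derivations $\partial_i=m_i^{-1}\vartheta_i\,t_i\,\partial/\partial t_i$ do not decrease $v$, and $\partial_i\xi_i=\xi_i$. Hence
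$$\partial_iF=P_i(\xi)+c_i\vartheta_i\,\Theta\,P_0(\xi),\qquad c_i=\beta_i/m_i\ne0,\quad\Theta=\zeta t^\beta\psi_0'(\zeta t^\beta).\tag6$$

We look for $Q(X,Y)$ of degree at most $L+1$, not divisible by $P$, with $v(Q(\xi,\vartheta))\ge v(F)-L^{O(1)}$.

- In Type I we have $\Theta=\xi_0$. Take $Q=P_1+c_1Y_1X_0P_0$, whose value is $\partial_1F$. If $P\mid Q$, then $P\mid X_0P_0$. In that case $P$ is proportional to $X_0$, and the proposition is obvious.
- In Type II with $\rho\ge2$ and $P_1\ne0$, take $Q=c_2Y_2P_1-c_1Y_1P_2$. Its value is $c_2\vartheta_2\partial_1F-c_1\vartheta_1\partial_2F$. We have $P\nmid Q$ because $P\nmid P_1$.
- In Type II with $P_1=0$, take $Q=P_0$. Use (6) with $i=1$, and $v(\Theta)=\beta\cdot y$.

Now eliminate $X_0$ by (F2), obtaining $R=UP+U'Q\ne0$. All $\xi_i$ and $\vartheta_i$ have valuation at least $-\rho L^2$. So the value of $R$ has valuation at least $v(F)-L^{O(1)}$, and (5) gives $v(F)\le L^{O(1)}$. ∎

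The next lemma explains the second alternative. It also follows from [SY, Theorem 3.1], but for disconnected Julia sets there is a short direct proof.

**Lemma 3.4.** Let $f,g$ have disconnected Julia sets, let $p,q\ge1$, and let $\zeta$ be a root of unity. If $\psi_f(t^p)$ and $\psi_g(\zeta t^q)$ are algebraically dependent over $\mathbb C$, then $f$ and $g$ are commensurable.

*Proof.* Let $C\subset\mathbb P^1\times\mathbb P^1$ be the irreducible curve containing the germ $(1/\psi_f(t^p),1/\psi_g(\zeta t^q))$. Let $z_1,z_2$ be the coordinate functions on its normalization. The functions $G_1=G_f(z_1)/p$ and $G_2=G_g(z_2)/q$ are continuous with values in $[0,\infty]$, and harmonic where finite and positive. Both equal $-\log|t|$ on the germ.

So they agree on the component $U$ of $\{G_1>0,\ G_2>0\}$ that contains the germ, and both vanish on $\partial U$. Therefore $z_1:U\to\Omega_f\cup\{\infty\}$ and $z_2:U\to\Omega_g\cup\{\infty\}$ are proper, hence surjective.

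Let $d,d'$ be the degrees of $f,g$. By (F5), the set of critical values of $G_1|_U=G_2|_U$ agrees up to finite sets with $\{G_f(c)/(pd^n)\}$, and also with $\{G_g(c')/(qd'^{\,n})\}$. Here $c,c'$ run over the escaping critical points and $n\ge0$. These sets are infinite, so the pigeonhole principle gives $d^i=d'^{\,j}$ for some $i,j\ge1$.

The map $(f^i,g^j)$ sends our germ to the analogous germ with $\zeta^{d^i}$ in place of $\zeta$. Hence some forward image of $C$ is periodic, and it has finite projections. Such a curve makes $f^i$ and $g^j$ intertwined by [JXZ, Lemma 2.5]. That lemma applies to all polynomials not conjugate to a power map or to $\pm$ a Chebyshev polynomial, and these exceptions have connected Julia sets. ∎

## 4. A vanishing theorem with polynomial bounds

Proposition 4.3 below takes the place of Masser's vanishing theorem [Ma]. Unlike that theorem, it applies to transcendental points.

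Call *trivial* the polynomials $t_i$ and $t^{k^+}-\zeta t^{k^-}$. Here $\zeta$ is a root of unity, $k$ is a primitive vector whose first non-zero entry is positive, and $k^\pm$ are its positive and negative parts. The next lemma uses the standard count of torsion translates from work on Lehmer's problem in tori.

**Lemma 4.1.** Let $H,H'\in\mathbb Z[t_1,\dots,t_\rho]$ be non-zero of size at most $S$, and suppose that $H$ has no trivial factor. If $H(t)$ and $H'(t^M)$ are not coprime over $\mathbb C$, then $M\le S^{O(1)}$.

*Proof.* Let $Q$ be a common irreducible factor. It is not a monomial.

Suppose that the support of $Q$ is not collinear. Choose linearly independent differences $k,k'$ of points of the support. They have a non-zero $2\times2$ minor, of modulus at most $2S^2$. As $\zeta$ runs over the $\rho$-tuples of $M$-th roots of unity, the pair $(\zeta^k,\zeta^{k'})$ therefore takes at least $M^2/(2S^2)$ values. So there are at least that many non-proportional polynomials $Q(\zeta t)$. They all divide $H'(t^M)$, which has degree at most $SM$. Hence $M\le2S^3$.

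Otherwise $Q$ is proportional to $t^{k^+}-\alpha t^{k^-}$, with $k$ primitive and $\alpha\ne0$ not a root of unity. Then $H$ vanishes on $\{t^k=\alpha\}$ and $H'$ vanishes on $\{t^k=\alpha^M\}$. Group the monomials by cosets of $\mathbb Zk$. This shows that $\alpha$ and $\alpha^M$ are roots of non-zero one-variable integer polynomials of size at most $S$. Thus $\deg\alpha\le S$ and $Mh(\alpha)\le S^{O(1)}$, and (F4) concludes the proof. ∎

A polynomial is *$y$-homogeneous* if all its terms have the same weight.

**Lemma 4.2.** For each $\rho\ge0$ there is an effective $c=c(\rho)\ge1$ with the following property. Let $\ell$ be an integer with $2\le\ell\le S$. Let $X\ge S^c$ and $y\in\mathbb R^\rho$, and let $z\in(\mathbb C^*)^\rho$ satisfy $\big|\log|z_i|\big|\le X/S^c$.

Suppose that for each $M\in\{1,\ell,\ell^2,\dots\}$ with $M\le S^c$ there is a non-zero $y$-homogeneous $V_M\in\mathbb Z[t]$ of size at most $S$ with $|V_M(z^M)|\le e^{-X}$. Then some $k\in\mathbb Z^\rho$ satisfies
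$$0<|k|\le S^c,\qquad k\cdot y=0,\qquad|z^k-1|\le\exp(-X/S^c).$$

*Proof.* We use induction on $\rho$. For $\rho=0$ the hypothesis cannot hold. Let $\rho\ge1$ and $c'=c(\rho-1)$. The constants $O(1)$ below do not depend on $c$, which is chosen last.

The product of the trivial factors of $V_M$, with multiplicity, is Galois invariant and has lexicographic leading coefficient $1$. Dividing by it leaves $H_M\in\mathbb Z[t]$ of size $S^{O(1)}$ with no trivial factor. All factors of $V_M$ are $y$-homogeneous.

By Lemma 4.1 there is a power $M_0\le S^{O(1)}$ of $\ell$ such that $H_M(t)$ and $H_{MM_0}(t^{M_0})$ are coprime whenever both are defined. By (F2) we obtain
$$0\ne R_M=U_MH_M(t)+U_M'H_{MM_0}(t^{M_0})\in\mathbb Z[t_1,\dots,t_{\rho-1}],$$
where $R_M,U_M,U'_M$ have size at most some $S'=S^{O(1)}\geq S$. Passing to homogeneous components, we may assume that $R_M$ is $y$-homogeneous. Put $M_1=M_0S'^{\,c'}$.

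*Case 1: for some $M\le M_1$, a trivial factor of $V_M$ has modulus at most $e^{-X/(2S)}$ at $z^M$.* For $c$ large, the bound on $\log|z_i|$ shows that this factor is not $t_i$. So it is $t^{k^+}-\zeta t^{k^-}$ with $k\cdot y=0$, and the same bound gives $|z^{Mk}-\zeta|\le e^{-X/(3S)}$. Each conjugate of $\zeta$ yields a factor of $V_M$, so $\zeta$ has degree at most $S$ and order $m\le2S^2$. The vector $mMk$ has the required properties.

*Case 2: there is no such factor.* Then $|H_M(z^M)|\le e^{-X/2}$ for all $M\le M_1$. For $c$ large it follows that $|R_M(z^M)|\le e^{-X/4}$ for all $M\le S'^{\,c'}$. Apply the induction hypothesis to the $R_M$, with $S'$ and $X/4$ in place of $S$ and $X$. ∎

**Proposition 4.3.** For each $\rho\ge1$ there is $\epsilon\in(0,\frac1{10})$, and for each integer $K\ge1$ there is $K^*=K^*(\rho,K)$, both effective, with the following property. Let $2\le\ell\le A$ with $\ell$ an integer, let $\tau\in(\mathbb C^*)^\rho$, and let $v$ be the valuation with weights $y_i=-\log|\tau_i|$.

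Suppose that for every power $N$ of $\ell$ in $[A,A^{K^*}]$ there is a non-zero $V_N\in\mathbb Z[t]$ of size at most $N^\epsilon$ with
$$|V_N(\tau^N)|\le\exp\big(-N(v(V_N)+\tfrac13)\big).\tag7$$
Then there are $B\in[A,A^{K^*}]$ and $k\in\mathbb Z^\rho$ with $0<|k|\le B$ and $|\tau^k-1|\le\exp(-B^K)$.

*Proof.* **Step 1.** Let $N\ge A^{1/\epsilon}$ be a power of $\ell$ with $N^2\le A^{K^*}$. We find $k$ with
$$0<|k|\le N^2,\qquad|\tau^k-1|\le\exp(-N^{1/2}).\tag8$$

Put $S=N^{2\epsilon}$, $c=c(\rho)$ and $Z=\lceil20S^c\rceil$. By Dirichlet's theorem there are an integer $1\le q\le Z^\rho$ and $y'\in q^{-1}\mathbb Z^\rho$ with $|y-y'|\le1/(qZ)$. Put
$$z_i=(\tau_ie^{y_i'})^N,\qquad X=N/(5q).$$
Then $\big|\log|z_i|\big|\le X/S^c$. Since $q\le S^{O(1)}$, for $\epsilon$ small we have $S^c\le N$ and $X/S^c\ge N^{1/2}$.

Let $M\le S^c$ be a power of $\ell$. The polynomial $V=V_{NM}$ has size at most $S$, so the $y$-weight and the $y'$-weight of each of its terms differ by at most $1/(20q)$. Let $V^0$ be the sum of the terms of least $y'$-weight, and call that weight $v'$.

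Then $v(V)+\frac13\ge v'+\frac1{4q}$. Each term of $V-V^0$ has $y'$-weight at least $v'+\frac1q$, and so has $y$-weight at least $v'+\frac1{4q}$. By (7), for $\epsilon$ small,
$$|V^0(z^M)|=e^{NMv'}|V^0(\tau^{NM})|\le\exp\Big(S^{O(1)}-\frac{NM}{4q}\Big)\le e^{-X}.$$
Lemma 4.2, with weights $y'$, now gives a vector $k'$ with $k'\cdot y'=0$. Thus $z^{k'}=\tau^{Nk'}$, and $k=Nk'$ satisfies (8).

**Step 2.** Let $N_0$ be the least power of $\ell$ exceeding $A^{K_0}$, where $K_0$ is large in terms of $\rho$ and $K$. Put $N_{j+1}=N_j^{8K}$, and take $K^*=2(K_0+1)(8K)^\rho$. For $0\le j\le\rho$, let $k_j$ satisfy (8) with $N=N_j$. Write $\tau^{k_j}=e^{\delta_j}$ with $|\delta_j|\le2\exp(-N_j^{1/2})$.

These $\rho+1$ vectors satisfy a non-trivial relation $\sum n_jk_j=0$ with integers $|n_j|\le\rho!\,N_\rho^{2\rho}$. The sum $\sum n_j\delta_j$ lies in $2\pi i\mathbb Z$ and has modulus less than $1$, so it is zero.

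Let $j$ be the least index with $n_j\ne0$. Then $j<\rho$, and
$$|\delta_j|\le2\rho\,\rho!\,N_\rho^{2\rho}\exp(-N_j^{4K})\le\tfrac12\exp(-N_j^{2K}).$$
Take $k=k_j$ and $B=N_j^2$. ∎

## 5. Proof of Theorem D

The conditions on $\mathbb K,f_i,a_i,\gamma,b$ in Theorem D remain true if $A$ is increased or some indices are discarded. A *$(B,K)$-relation* is a vector $k\in\mathbb Z^r$ with
$$0<|k|\le B,\qquad|\omega^k-1|\le\exp(-B^K).$$
If $B\ge A$ and $K\ge1$, such a vector has at least two non-zero entries, because $|\omega_i|\le e^{-1/A}$.

**Proposition 5.1.** For each $r\ge1$ there is $\eta>0$, and for each integer $K\ge1$ there is $K'=K'(r,K)$, both effective, with the following property. Take data as in Theorem D with all $b_i\ne0$, and suppose that $|\gamma^{-1}\omega^b-1|\le\exp(-A^{K'})$.

(i) There is a $(B,K)$-relation $k$ for some $B\in[A,A^{K'}]$.

(ii) If $\gamma=1$ and $r\ge3$, there is one with $k_r=0$.

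(iii) If $\gamma=1$ and $r=2$, then $\omega^b=1$ and $f_1,f_2$ are commensurable.

*Proof.* **Step 1: set-up.** Let $q_i\le A$ be the powers of the degrees given by compatibility, and let $\ell\ge2$ be their greatest common divisor. Write $\psi_i=\psi_{f_i}$.

For (i) we use Type I. Put $\rho=r$, $p=1$, $\tau=\omega$, $b'=b$, $\omega_0=\gamma$, $q_0=\ell$, $\zeta_0=1$ and $\psi_0(w)=w$.

For (ii) and (iii) we use Type II. Rename the index $r$ as $0$ and put $\rho=r-1$. Changing the sign of $b$ if necessary, assume $b_0=-p<0$. Put $b'=(b_1,\dots,b_\rho)$ and choose $\tau_i$ with $\tau_i^p=\omega_i$. Then $(\tau^{b'}/\omega_0)^p=\omega^b$.

In both cases there is a $p$-th root of unity $\zeta_0$ such that
$$\omega_i=\tau_i^p\ \ (1\le i\le\rho),\qquad\omega_0=\zeta_0\tau^{b'}e^\delta,\qquad|\delta|\le2\exp(-A^{K'}).\tag9$$
Adjoin $\zeta_0$ to $\mathbb K$, whose degree is then at most $A^2$. The weights $y_i=-\log|\tau_i|$ lie in $[A^{-2},A^{O(1)}]$. In Type II, (9) gives $b'\cdot y\ge1/(2A)$.

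Consider a *level* $N=\ell^n$ with $A^{1/\eta}\le N\le A^{K'/4}$, and put $E=N^\eta\ge A$. The constants $O(1)$ below depend only on $r$, and not on $\eta$, $K$ or $K'$. We choose $\eta$ so small that each of the finitely many bounds $E^{O(1)}$ that occur is at most $N^\epsilon$, with $\epsilon$ as in Proposition 4.3. The constant $K'$ is chosen last.

The numbers $\lambda_i=(q_i/\ell)^n$ are integers, and $\lambda_i\le E$. This is the only use of compatibility. Define
$$\xi_0=\psi_0\big(\zeta_0^{N\lambda_0}t^{\lambda_0b'}\big),\qquad\xi_i=\psi_i\big(t_i^{p\lambda_i}\big)\ \ (1\le i\le\rho),\qquad x_i=\psi_i\big(\omega_i^{N\lambda_i}\big)\ \ (0\le i\le\rho).$$
The $\xi_i$ have the form (4), with all parameters at most $E^{O(1)}$. Since $N\lambda_i=q_i^n$, Lemma 2.1(c) shows that $x_i\in\mathbb K$ and $h(x_i)\le E^{O(1)}N$. In Type I this is clear for $x_0=\gamma^N$.

By (9) and Lemma 2.1(b),
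$$\xi_i(\tau^N)=x_i\ \ (i\ge1),\qquad|\xi_0(\tau^N)-x_0|\le e^{-N^4/2}.\tag{10}$$

**Step 2: the auxiliary polynomial.** There is a constant $c_1=O(1)$ with the following property. Let $T\ge L\ge1$, and consider the terms of weight at most $T$ in the products $\xi_0^{\alpha_0}\cdots\xi_\rho^{\alpha_\rho}$ with $0\le\alpha_i\le L$. Then:

$(\ast)$ Their exponents satisfy $|k|\le E^{c_1}T$. Their coefficients lie in $\mathbb K$, and a common denominator and all conjugates of these coefficients are bounded by $\exp(E^{c_1}T)$.

To see this, let $W_i$ be the monomial substituted into $\psi_i$, and let $R$ be the product of the integers given by Lemma 2.1. The coefficient of $\prod W_i^{j_i}$ has denominator $R^{\sum j_i}$ and conjugates of modulus at most $(2R)^{\sum j_i}$. Each $W_i$ has weight at least $1/(2A)$, except $W_0$ in Type I. In that case $j_0\le L$ and the weight of $W_0$ is at least $-E^{O(1)}$. So a term of weight at most $T$ has $\sum j_i\le E^{O(1)}T$, which gives $(\ast)$.

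By (F4) there is also a constant $c_2=O(1)$ such that every $P\in\mathcal O_{\mathbb K}[X_0,\dots,X_\rho]$ with partial degrees at most $L$ and size at most $N$ satisfies
$$P(x)=0\quad\text{or}\quad|P(x)|\ge\exp(-E^{c_2}LN).\tag{11}$$

Now fix
$$L=\big\lceil(6E^{c_1+c_2})^\rho\big\rceil,\qquad T=2E^{c_2}L.$$
The condition $v(P(\xi))\ge T$ imposes at most $(3E^{c_1}T)^\rho\le L^{\rho+1}$ linear equations on the $(L+1)^{\rho+1}$ coefficients of $P$. By $(\ast)$ and Cramer's rule there is a non-zero solution $P$ over $\mathcal O_{\mathbb K}$ of size $E^{O(1)}$.

Let $Q$ be $P$ or any of its derivatives $\partial_0^jP$ with respect to $X_0$. It has size $E^{O(1)}$. Let $0\le T'\le E^{O(1)}$. By $(\ast)$, the terms of $Q(\xi)$ with weight in $[T'+i,T'+i+1)$ contribute at most $\exp\big(E^{O(1)}(i+1)-N(T'+i)\big)$ at $t=\tau^N$. Summing over $i\ge0$ gives:

$(\ast\ast)$ The terms of $Q(\xi)$ of weight at least $T'$ contribute at most $\exp(-NT'+E^{O(1)})$ at $t=\tau^N$.

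By (10) we also have $|Q(x)-Q(\xi(\tau^N))|\le e^{-N^3}$. If $v(Q(\xi))\ge T$, these two bounds give $|Q(x)|<\exp(-NT/2)$. So (11) yields
$$v(Q(\xi))\ge T\ \Longrightarrow\ Q(x)=0.\tag{12}$$
In particular, $F=P(\xi)$ satisfies $|F(\tau^N)|\le e^{-N^3}$.

**Step 3: suppose that $F\ne0$ at every level.** By Proposition 3.3 this is automatic in cases (i) and (ii). The same proposition gives $v(F)\le E^{O(1)}$.

Let $F_1$ be the sum of the terms of $F$ of weight less than $v(F)+1$. By $(\ast\ast)$,
$$|F_1(\tau^N)|\le\exp\big(-N(v(F)+1)+E^{O(1)}\big).$$
Each Galois conjugate of the Laurent polynomial $F_1$ has the same support as $F_1$. By $(\ast)$, its modulus at $\tau^N$ is at most $\exp(-Nv(F)+E^{O(1)})$.

Multiply $F_1$ by an integer and a monomial to clear denominators, and take the norm from $\mathbb K$ to $\mathbb Q$. This gives a non-zero $V_N\in\mathbb Z[t]$ of size $E^{O(1)}\le N^\epsilon$. Since $v$ is a valuation, $V_N$ satisfies (7).

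Apply Proposition 4.3 with $A^{1/\eta}$ and $K+1$ in place of $A$ and $K$. This is legitimate once $K'\ge4K^*(\rho,K+1)/\eta$. We obtain $B\in[A,A^{K'}]$ and $k\in\mathbb Z^\rho$ with $0<|k|\le B$ and $|\tau^k-1|\le\exp(-B^{K+1})$. Raising to the power $p\le A$ shows that $k$ is a $(B,K)$-relation among $\omega_1,\dots,\omega_\rho$. This proves (i) and (ii).

**Step 4: proof of (iii).** Here $\rho=1$, and no relation involves $\omega_1$ alone. By Step 3 we must have $F=0$ at some level, which we fix. Lemma 3.4 then shows that the two polynomials are commensurable.

Let $j\ge1$ be least with $(\partial_0^jP)(\xi)\ne0$. It exists because the leading coefficient of $P$ in $X_0$ is a non-zero polynomial in $X_1$. Put $Q=\partial_0^{j-1}P$, so that $Q(\xi)=0$. By (10) and (12), both $x_0'=\xi_0(\tau^N)$ and $x_0$ are roots of $Q(\,\cdot\,,x_1)$.

The one-variable series $(\partial_0Q)(\xi)$ has valuation at most $E^{O(1)}$, by Proposition 3.3. Its first coefficient has modulus at least $\exp(-E^{O(1)})$, by $(\ast)$ and (F4). The weights of its other terms are larger by at least $y_1\ge A^{-2}$. By $(\ast\ast)$ the first term dominates at $\tau^N$, and therefore
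$$|\partial_0Q(x_0',x_1)|\ge e^{-N^2}.$$

If $x_0\ne x_0'$, Taylor's formula at $x_0'$ would give $|\partial_0Q(x_0',x_1)|\le|x_0-x_0'|\exp(E^{O(1)})$, contradicting (10). So $x_0=x_0'$. Since $\psi_0$ is injective, $e^{N\lambda_0\delta}=1$. As $|N\lambda_0\delta|<1$, we get $\delta=0$, and hence $\omega^b=1$. ∎

*Proof of Theorem D.* Take $\eta$ small enough for Proposition 5.1 with at most $r$ indices.

**Claim.** For $2\le m\le r$ there is an integer $K_m$ with the following property. If there is an $(A,K_m)$-relation with at most $m$ non-zero entries, then
$$\omega_i^p=\omega_j^q\tag{13}$$
for some $i\ne j$ with $f_i,f_j$ commensurable, and some integers $1\le p,q\le A^{K_m}$.

For $m=2$ this is Proposition 5.1(iii). The two entries have opposite signs because $|\omega_i|,|\omega_j|<1$.

For $m\ge3$, put $K'=K'(m,K_{m-1})$ and let $K_m=\lceil K'\rceil K_{m-1}$. By induction we may assume that the relation has exactly $m$ non-zero entries. Proposition 5.1(ii) turns it into a $(B,K_{m-1})$-relation with fewer non-zero entries, where $A\le B\le A^{K'}$. Apply the induction hypothesis with $B$ in place of $A$. This proves the claim.

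We now prove the theorem by induction on $r$. For $r=0$ it follows from (F4), applied to $\gamma^{-1}-1$. For $r\ge1$ we may assume that all $b_i\ne0$. If $\kappa$ is large, Proposition 5.1(i) gives a relation, so $r\ge2$. Using (i) with $K=K_r$ and then the claim, we get (13) with $p,q\le A^{O(1)}$.

Put $\Lambda=\gamma^{-1}\omega^b$. Then $\Lambda^q=\gamma^{-q}\omega^{\tilde b}$, where
$$\tilde b_j=0,\qquad\tilde b_i=qb_i+pb_j,\qquad\tilde b_l=qb_l\ \ (l\ne i,j).$$
For $\kappa$ large, the induction hypothesis applies to $\Lambda^q$, with $A^{O(1)}$ in place of $A$. It gives $\Lambda^q=1$. Since $|\Lambda-1|<1/q$, we get $\Lambda=1$.

The indices $i,j$ lie in the same class. So for each class $I$ the number $\big(\prod_{l\in I}\omega_l^{b_l}\big)^q=\prod_{l\in I}\omega_l^{\tilde b_l}$ is a root of unity. ∎

## 6. Lyapunov exponents

Affine conjugacy does not change $\mathcal L_f$, $M_n(f)$, the escape rates of the critical points, or the intertwining class. So we make all polynomials monic by rescaling.

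The polynomials, their escaping critical points and the complex conjugates of both are then defined over a number field of degree $A^{O(1)}$, and have heights $A^{O(1)}$. The exponents depend only on $s$, because the number of polynomials and of points adjoined is bounded in terms of $s$.

For each escaping critical point $c$ of $f$, let $\nu_c$ be its multiplicity and let $\omega_c$ be a Böttcher value of $(f,c)$. Then $\overline{\omega_c}$ is a Böttcher value of $(\bar f,\bar c)$. As in [JXZ], formula (1) becomes
$$e^{-2\mathcal L_f}=(\deg f)^{-2}\prod_c(\omega_c\overline{\omega_c})^{\nu_c}.\tag{14}$$

*Proof of Theorem A.* The first assertion is [JXZ, Lemma 2.1]. Suppose that $|\mathcal L_f-\mathcal L_g|<\exp(-A^\kappa)$ with $\kappa$ large. By (14),
$$e^{-2(\mathcal L_f-\mathcal L_g)}=\gamma^{-1}\omega^b,\qquad\gamma=(\deg f/\deg g)^2.$$
At most $4s$ Böttcher values occur. Those of $f$ and $\bar f$ have positive exponents, and those of $g$ and $\bar g$ have negative exponents.

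Apply Theorem D, with $A^{O(1)}$ in place of $A$. It shows that $\gamma$ is a root of unity, so $\deg f=\deg g$. It also shows that the product over the class of $f$ has modulus $1$. All Böttcher values have modulus less than $1$, so this class contains an index with negative exponent. Hence $f$ is commensurable with $g$ or $\bar g$. Commensurable polynomials of the same degree are intertwined, by the definition. ∎

*Proof of Theorem B.* Suppose that the inequality fails. By (14), Theorem D applies to $\exp\big(-2(\sum b_j\mathcal L_{f_j}-\log\gamma)\big)$, with $\gamma^{-2}\prod(\deg f_j)^{2b_j}$ in the role of $\gamma$.

Choose $j$ with $b_j\ne0$. The class of $f_j$ contains only Böttcher values of $f_j$ and possibly of $\bar f_j$. Their exponents are non-zero and have the same sign. So the product over this class does not have modulus $1$, contradicting Theorem D. ∎

*Proof of Corollary C.* All periodic points of $f$ in $\mathbb C$ are repelling, so $f^n(z)-z$ has $d^n$ simple roots, which $f$ permutes. Since $f$ is monic,
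$$M_n(f)^{1/n}=\prod_{f^n(z)=z}|f'(z)|=d^{\,d^n}\prod_{f'(c)=0}|f^n(c)-c|.$$
For $d^n\ge A^{O(1)}$ we have $|f^n(c)|\ge e^{d^n/A}/\|f\|$. We also have $|c|\le\exp(A^{O(1)})$, and $|\varphi_f(x)/x-1|\le2\|f\|\,|x|$ by the Schwarz lemma. Hence
$$\big|\log|f^n(c)-c|-d^nG_f(c)\big|\le\exp\big(A^{O(1)}-d^n/A\big).$$
By (1),
$$\Big|\frac{\log M_n(f)}{nd^n}-\mathcal L_f\Big|\le\exp\Big(-\frac{d^n}{2A}\Big)\qquad\text{for }d^n\ge A^{O(1)}.$$
The same holds for $g$. If $M_n(f)=M_n(g)$ and $n\ge C(d)\log A$ with $C(d)$ large, then $|\mathcal L_f-\mathcal L_g|<\exp(-A^\kappa)$. Theorem A with $s=d-1$ finishes the proof. ∎
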